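\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{pri}[thm]{Meta-Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ds}{\operatorname{ds}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title[Laws of probability one]{Laws of probability one in finitely presented amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Grigorchuk's finitely presented amenable group, which satisfies no law,
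satisfies a fixed non-trivial equation with probability tending to one along every
finitely supported non-degenerate random walk, and with positive density in the balls of
every Cayley graph. Moreover, every finitely presented (amenable) group embeds in a
finitely presented (amenable) group with the same properties, in which the density in
balls tends to one for arbitrarily large generating sets. We also show that, in a wreath
product $H\wr\Z$, the same equation has density one for every finite generating set.
\end{abstract}

\maketitle

\section{Introduction}

An equation with many solutions in a finite group usually has them for an algebraic
reason. The model for this kind of statement concerns the equation $[x,y]=1$.

\begin{thm}[Gustafson, \cite{G}]
A finite group in which more than $5/8$ of the pairs of elements commute is abelian.
\end{thm}

To ask the same question about a finitely generated infinite group, one has to say how
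elements are sampled. Antol\'{\i}n, Martino and Ventura~\cite{AMV} singled out two ways of
doing so: uniformly from a large ball of a Cayley graph, or by running a random walk.

Let $F_2$ be the free group on $x,y$. A word $1\neq w\in F_2$ is a \emph{law} in a group
$G$ if it vanishes on $G^{\,2}$, and a \emph{virtual law} if it is a law in some subgroup
of finite index. We call $G$ \emph{lawless} if it has no law. In that case it has no
virtual law either, because a law $w(x,y)$ in a normal subgroup of index $m$ gives the law
$w(x^m,y^m)$ in $G$. By a \emph{step distribution} we mean a probability measure on $G$
whose support is finite and generates $G$ as a semigroup; it need not be symmetric.

\begin{df}
Let $X$ be a finite generating set for $G$, let $\ball_X(n)$ be the ball of radius $n$ in
the corresponding word metric, and let $\mu$ be a step distribution. For $w\in F_2$, put
\begin{align*}
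\ds_n(G,w,X)&=\frac{|\{(g_1,g_2)\in(\ball_X(n))^2\ :\ w(g_1,g_2)=1\}|}{|\ball_X(n)|^2},\\
\ds_n(G,w,\mu)&=(\mu^{*n}\times\mu^{*n})\big(\{(g_1,g_2)\in G^{\,2}\ :\ w(g_1,g_2)=1\}\big).
\end{align*}
In either case, the upper limit as $n\to\infty$ is the \emph{degree of satisfiability} of
$w$.
\end{df}

The guiding principle proposed in~\cite{AMV} reads as follows.

\begin{pri}[Antol\'{\i}n--Martino--Ventura, \cite{AMV}]\label{meta}
For a reasonable sequence of measures on a group, an equation has positive degree of
satisfiability if and only if it is a virtual law.
\end{pri}

For the commutator and balls, this was proved in~\cite{AMV} for hyperbolic groups, and for
residually finite groups with $|\ball_X(n+1)|/|\ball_X(n)|\to 1$. Tointon~\cite{T} proved
it for the commutator and lazy symmetric random walks on any finitely generated group, and
Martino--Tointon--Valiunas--Ventura~\cite{MTVV} treated the nilpotency laws in residually
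finite groups.

For other equations the literal statement fails already in the infinite dihedral group,
half of whose elements are involutions. One could still hope that an equation with many
solutions forces \emph{some} law. Amir--Blachar--Gerasimova--Kozma~\cite{ABGK} showed that
positive probability is not enough for this, using the metabelian law in $F_2\wr\Z^5$, and
asked about probability one. Goffer--Greenfeld~\cite{GG} and
Goffer--Greenfeld--Olshanskii~\cite{GGO} answered them (see~\cite{GGO} for related
independent work). They constructed groups in which $x^k=1$ holds with probability tending
to one along all random walks, and in the balls of a suitable Cayley graph. These groups
are limits of hyperbolic groups, obtained by Burnside-type small cancellation. They are
not finitely presented, and they contain non-abelian free subgroups.

Our aim is to show that neither finite presentation nor amenability rescues the principle,
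even when both are assumed and the probability is one. In fact, a classical group is
already a counterexample. Let $\Gamma$ be the ascending HNN extension of the first
Grigorchuk group introduced in~\cite{Gr}. It is finitely presented, amenable and lawless
(see Section~\ref{4}). Throughout the paper, $w$ denotes one fixed non-trivial word in
$F_2$, given in Definition~\ref{df:word}. Our main result is the following.

\begin{thm}\label{thm:main}
The group $G=\Gamma$ has the following properties:
\begin{enumerate}
\item[(i)] for every step distribution $\mu$, $\ds_n(G,w,\mu)=1-O(n^{-1/4})$;
\item[(ii)] for every finite generating set $X$, $\liminf_{n\to\infty}\ds_n(G,w,X)>0$.
\end{enumerate}
\end{thm}

So Meta-Conjecture~\ref{meta} fails on every Cayley graph of $\Gamma$, both for balls and
for the simple random walk. By enlarging the group we can reach density one in balls too,
and we can include any given finitely presented group.

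\begin{thm}\label{thm:embed}
Every finitely presented group $H$ embeds in a finitely presented lawless group $G$,
amenable if $H$ is amenable, which satisfies (i) and (ii) above, and also:
\begin{enumerate}
\item[(iii)] every finite subset of $G$ is contained in a finite generating set $X$ for
which $\ds_n(G,w,X)$ tends to $1$ exponentially fast.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
There is a finitely presented amenable lawless group in which a non-trivial equation holds
with probability tending to one, both in the balls of a Cayley graph and along the random
walk given by any step distribution.
\end{cor}

To our knowledge, no finitely presented group and no amenable group with this behaviour
was known before, for either way of sampling. If we give up finite presentation, there are
very elementary examples, and density one can be obtained for all generating sets at once.
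Below, $H\wr_O Q=H^{(O)}\rtimes Q$ is the restricted permutational wreath product, and the
Baumslag--Solitar group $\BS(1,2)$ acts on $\Z[1/2]$ by affine maps.

\begin{thm}\label{thm:wreath}
Let $H$ be a finitely generated group. Then,
\begin{enumerate}
\item[(i)] $\ds_n(H\wr\Z,w,X)\to1$ for every finite generating set $X$;
\item[(ii)] $\ds_n(H\wr_{\Z[1/2]}\BS(1,2),w,\mu)\to 1$ for every step distribution $\mu$.
\end{enumerate}
\end{thm}

Free groups are residually $2$-groups, so we may take for $H$ a finite $2$-group in which
$w$ is not a law. A finite index subgroup of an infinite direct sum of copies of $H$
projects onto almost all of the summands (compare~\cite[Proposition~2.6]{ABGK}). Hence we
obtain the following.

\begin{cor}
For each of the two ways of sampling, there is a finitely generated solvable group in which
$w$ is not a virtual law, but has degree of satisfiability one for every choice of
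generating set (respectively, of step distribution).
\end{cor}

As in~\cite{ABGK}, our equation holds because certain elements have disjoint supports. The
reason for disjointness is different, though. The group $\Gamma$ acts by similarities on an
ultrametric space, and a suitable commutator word in $x,y$ is supported in a ball.
Conjugating by a power of $x$ or $y$ shrinks this ball towards the fixed point of that
element. The other element then moves the small ball off itself, provided that the two
fixed points are not unusually close. So the problem reduces to showing that the fixed
point of a random element is not too concentrated.

\begin{rem}
Residual finiteness cannot be added to Corollary~\ref{cor:main}. Every coset of a finite
index subgroup occupies a proportion of $\ball_X(n)$ bounded away from zero for large $n$,
so an equation of density one is a law in every finite quotient.
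\end{rem}

\begin{rem}
We do not know whether the density in Theorem~\ref{thm:main}(ii) always tends to one, or
whether this happens for all generating sets of some other finitely presented lawless
group. Also, our results concern Meta-Conjecture~\ref{meta} for general equations. They do
not decide its special case for the equation $[x,y]=1$ and balls, which is stated as a
separate conjecture in~\cite{AMV}.
\end{rem}

In Section~\ref{2} we define the word $w$, introduce a class of groups of similarities,
and give a criterion for $w$ to vanish in them. Section~\ref{3} contains the estimates for
random walks and balls in this class. In Section~\ref{4} we apply them to $\Gamma$ and
prove Theorem~\ref{thm:main}, and in Section~\ref{5} we prove Theorem~\ref{thm:embed}.
Section~\ref{6} is devoted to Theorem~\ref{thm:wreath}.

\section{Groups of similarities}\label{2}

We write $[g,k]=gkg^{-1}k^{-1}$, and all actions are on the left.

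\begin{df}\label{df:word}
Let $u=[[x,y],[x,y^{-1}]]^4\in F_2$. For $(p,q)$ equal to one of the pairs $(x,y)$,
$(x^{-1},y)$, $(y,x)$, $(y^{-1},x)$, put
 $$
w_p=[\,p^5up^{-5},\ qp^5up^{-5}q^{-1}\,],\qquad w'_p=[\,u,\ p^9up^{-9}\,].
 $$
Let $w$ be any non-trivial element in the intersection of the normal closures of these
eight words.
\end{df}

Such an element exists. Each of the eight words has the form $[v,svs^{-1}]$, where $s$ is
a letter and $1\neq v\in[F_2,F_2]$. Maximal cyclic subgroups of $F_2$ are malnormal, so
such a commutator could only be trivial if $v$ were a power of $s$, which it is not.
Finally, two non-trivial normal subgroups of $F_2$ cannot commute, so they intersect
non-trivially. By construction, $w$ vanishes on every pair on which one of the eight words
vanishes.

Let $\Omega$ be the set of sequences $\xi=(\xi_i)_{i\in\Z}$ of zeros and ones with
$\xi_i=0$ for all large $i$, and let $\zero$ be the zero sequence. Put
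 $$
\delta(\xi,\eta)=\max\{i\ :\ \xi_i\neq\eta_i\}\in\Z\cup\{-\infty\}.
 $$
Then $2^{\delta}$ is an ultrametric. That is,
$\delta(\xi,\zeta)\leqslant\max\{\delta(\xi,\eta),\delta(\eta,\zeta)\}$, with equality
when the two terms differ. A \emph{disc of radius $j$} is a set of the form
$\{\eta:\delta(\xi,\eta)\leqslant j\}$; it is compact, and each of its points is a centre.
Let $D_j$ be the disc of radius $j$ containing $\zero$. The \emph{shift} is the map
$(\xi_i)\mapsto(\xi_{i-1})$, which fixes $\zero$ and takes $D_j$ onto $D_{j+1}$.

\begin{df}\label{df:adm}
Let $G$ be a finitely generated group acting on $\Omega$, not necessarily faithfully. We
say that $G$ is \emph{admissible} if there are a homomorphism $h\colon G\to\Z$ (the
\emph{height}), an element $t\in G$ acting as the shift, and subgroups
$P\leqslant K\leqslant N=\ker h$ such that, writing $K_j=t^jKt^{-j}$:
\begin{enumerate}
\item[(A1)] $\delta(g\xi,g\eta)=\delta(\xi,\eta)+h(g)$ for all $g\in G$ and
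$\xi,\eta\in\Omega$;
\item[(A2)] $K_j\leqslant K_{j+1}$ for all $j$, and $N=\bigcup_jK_j$;
\item[(A3)] $K$ preserves $D_0$, and is transitive on the four discs of radius $-2$ in it;
\item[(A4)] $[k,k']^4\in P$ for all $k,k'\in K$, and $P$ commutes elementwise with
$gPg^{-1}$ whenever $gD_0\cap D_0=\emptyset$.
\end{enumerate}
We say that $G$ is \emph{strongly admissible} if, in addition,
\begin{enumerate}
\item[(A5)] there is a subgroup $Z\leqslant K$, central in $N$, such that $[K:PZ]<\infty$
and the product map $P\times gPg^{-1}\times Z\to N$ is injective whenever
$gD_0\cap D_0=\emptyset$.
\end{enumerate}
\end{df}

For the rest of this section, $G$ is admissible. By (A1), $h(t)=1$, so every $g\in G$ can
be written uniquely as $g=\kappa(g)t^{h(g)}$ with $\kappa(g)\in N$.

Let $S\subseteq G$ be finite. We say that an integer $R\geqslant1$ is a \emph{bound} for
$S$ if $\kappa(s)\in K_{R+\max\{0,h(s)\}}$ for all $s\in S$. By (A2) every large $R$ is a
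bound, and a bound for $S$ is also a bound for $S^{-1}$. The \emph{heights} of a word
$s_1\cdots s_n$ over $S$ are the numbers $h_i=h(s_1\cdots s_i)$, for
$0\leqslant i\leqslant n$. If $M$ is the largest of them and $g$ is the element
represented by the word, then
\begin{equation}\label{eq:reach}
\kappa(g)=\prod_{i=1}^nt^{h_{i-1}}\kappa(s_i)t^{-h_{i-1}}\in K_{M+R},
\qquad\text{and so}\qquad g\zero\in D_{M+R}.
\end{equation}

\begin{lemma}\label{lem:fix}
Every $g\in G$ with $h(g)\neq0$ has a unique fixed point $\xi_g\in\Omega$. If $h(g)<0$ and
$\kappa(g)\in K_\rho$, then $\xi_g\in D_\rho$ and
$\delta(g\zero,\xi_g)\leqslant\rho+h(g)$.
\end{lemma}

\begin{proof}
Uniqueness follows from (A1). Replacing $g$ by its inverse, we may assume that $h(g)<0$.
If $\kappa(g)\in K_\rho$, then $g$ is a strict contraction of the compact disc $D_\rho$
into itself, so it has a fixed point there. Finally,
$\delta(g\zero,\xi_g)=\delta(\zero,\xi_g)+h(g)$.
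\end{proof}

When $h(g)\neq0$, we write $\tilde g$ for the one of $g$, $g^{-1}$ that has negative
height. The next criterion is the only place where (A4) is used.

\begin{prop}\label{prop:crit}
Let $x,y\in G$ have non-zero heights, let $r=\max\{|h(x)|,|h(y)|\}$, and let $\rho$ be
such that $\kappa(\tilde x),\kappa(\tilde y)\in K_\rho$. If
$\delta(\xi_x,\xi_y)\geqslant\rho-r$, then $w(x,y)=1$.
\end{prop}

\begin{proof}
Each of $[x,y]$ and $[x,y^{-1}]$ is a word of length four in
$\tilde x^{\pm1},\tilde y^{\pm1}$, whose heights lie in $[-2r,2r]$ and whose last height
is $0$. Moving the powers of $t$ to the right, we write it as a product of conjugates of
$\kappa(\tilde x)^{\pm1}$ and $\kappa(\tilde y)^{\pm1}$ by elements $t^e$, where $e$ is
one of these heights. So both commutators lie in $K_{\rho+2r}$ and, by (A4),
 $$
u=u(x,y)\in t^{\rho+2r}Pt^{-\rho-2r}.
 $$

Choose the pair $(p,q)$ in Definition~\ref{df:word} so that $h(p)=-r$, and put
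$g=p^5t^{\rho+2r}$. Then $p^5up^{-5}\in gPg^{-1}$. The set $E=gD_0=p^5D_{\rho+2r}$ is a
disc of radius $\rho-3r$, and it contains $\xi_p$ because $\xi_p\in D_\rho$. The disc $qE$
contains $q\xi_p$ and has radius at most $\rho-2r$.

Now $\delta(q\xi_p,\xi_q)=\delta(\xi_p,\xi_q)+h(q)$ is different from
$\delta(\xi_p,\xi_q)$. Therefore
 $$
\delta(q\xi_p,\xi_p)\geqslant\delta(\xi_p,\xi_q)\geqslant\rho-r>\rho-2r,
 $$
and so $E\cap qE=\emptyset$. By (A4), applied to $g^{-1}qg$, the subgroups $gPg^{-1}$ and
$qgPg^{-1}q^{-1}$ commute. Hence $w_p(x,y)=1$.
\end{proof}

\section{Random walks and balls in admissible groups}\label{3}

Random walks on groups of similarities of $\Omega$ have been much studied,
see~\cite{CKW}, but the estimate we need has a short direct proof. We insert a fixed word
at many different places and check that the results are all distinct, as in the
multi-valued map arguments used for self-avoiding walks.

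\begin{lemma}\label{lem:spread}
Let $\mu$ be a step distribution on an admissible group $G$. There is a constant $C$ with
the following property. Let $g=s_1\cdots s_n$, where the $s_i$ are independent with law
$\mu$, and let $M$ be the largest height of this word. Then, for all $\eta\in\Omega$ and
$j\geqslant1$,
 $$
\mathbb{P}\big(\,h(g)\leqslant M-j\ \text{ and }\ \delta(g\zero,\eta)\leqslant M-j\,\big)
\leqslant C/j.
 $$
\end{lemma}

\begin{proof}
Let $S$ be the support of $\mu$, and let $R$ be a bound for $S$ with $|h(s)|\leqslant R$
for all $s\in S$. By (A3), some $\alpha\in K_R$ exchanges the two discs of radius $R-1$ in
$D_R$. Thus $\delta(\alpha\xi,\xi)=R$ for all $\xi\in D_R$. Fix a word over $S$
representing $\alpha$, say of length $\ell$ and probability $\pi>0$.

Take a word $s_1\cdots s_n$ in the event under consideration. Call
$i\in\{0,\ldots,n\}$ an \emph{exit time} if $h_l<h_i$ for all $l>i$. The first exit time
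has height $M$, and the last one is $n$, of height at most $M-j$. If $i<n$ is an exit
time, the next one has height $\max_{l>i}h_l\geqslant h_i-R$. So at least $j/R$ exit times
have height greater than $M-j$.

For each such $i$, write $g=g_1g_2$ with $g_1=s_1\cdots s_i$, and insert the word for
$\alpha$ at this place. We get a word of length $n+\ell$ representing $g'=g_1\alpha g_2$.
The word $s_{i+1}\cdots s_n$ has largest height $0$, so $g_2\zero\in D_R$
by~\eqref{eq:reach}. Hence
 $$
\delta(g'\zero,g\zero)=h_i+R>M-j\geqslant\delta(g\zero,\eta),
 $$
and therefore $\delta(g'\zero,\eta)=h_i+R$. So the new word determines $h_i$. It then
determines $i$, since $i+\ell$ is the last time at which its height is at least $h_i$.
Consequently, it determines the original word.

Thus all the new words are distinct, and each has $\pi$ times the probability of the word
it came from. Their total probability is at most $1$, so the event has probability at most
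$R/(\pi j)$.
\end{proof}

\begin{prop}\label{prop:walk}
Let $\mu$ be a step distribution on an admissible group $G$. Then
$\ds_n(G,w,\mu)=1-O(n^{-1/4})$.
\end{prop}

\begin{proof}
Let $x$ and $y$ be given by two independent random words of length $n$. The inverse words
represent $x^{-1}$ and $y^{-1}$, and are random words for the step distribution
$s\mapsto\mu(s^{-1})$. Let $R$ be a bound for the support of $\mu$, and let
$j=\lceil n^{1/4}\rceil$.

The height is not constant on the support of $\mu$, so $h(x)$ takes each value with
probability $O(n^{-1/2})$, uniformly in the value. Hence, outside an event of probability
$O(n^{-1/4})$,
 $$
|h(x)|\geqslant j+R\qquad\text{and}\qquad|h(y)|\geqslant j+R.
 $$
Next, condition on $y$ and apply Lemma~\ref{lem:spread} to the words for $x$ and $x^{-1}$,
with $\eta=\xi_y$; then do the same with the roles of $x$ and $y$ exchanged. This gives
four more events of probability $O(n^{-1/4})$, which we also discard.

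Let $M_x,M_y\geqslant0$ be the largest heights of the words for $\tilde x$ and $\tilde y$.
By symmetry, assume that $M_x\geqslant M_y$, and put $\rho=M_x+R$.
By~\eqref{eq:reach}, $\kappa(\tilde x),\kappa(\tilde y)\in K_\rho$. We have
$h(\tilde x)\leqslant M_x-j$ and we are outside the event of Lemma~\ref{lem:spread}, so
$\delta(\tilde x\zero,\xi_y)>M_x-j$. On the other hand, Lemma~\ref{lem:fix} gives
$\delta(\tilde x\zero,\xi_x)\leqslant\rho+h(\tilde x)\leqslant M_x-j$. It follows that
 $$
\delta(\xi_x,\xi_y)>M_x-j=\rho-(j+R)\geqslant\rho-\max\{|h(x)|,|h(y)|\},
 $$
and Proposition~\ref{prop:crit} shows that $w(x,y)=1$.
\end{proof}

For balls we have to count elements rather than words, and an insertion could identify
many different elements. Condition (A5) prevents this when the insertion is made at the
highest point of the word.

\begin{prop}\label{prop:ball}
Let $X$ be a finite generating set for a strongly admissible group $G$. Then
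$\liminf_{n\to\infty}\ds_n(G,w,X)>0$.
\end{prop}

\begin{proof}
Let $R$ be a bound for $X$. The set $D_2\setminus D_1$ is the union of two discs $E_0$ and
$E_1$ of radius $0$. By (A3), there are $\beta_0,\beta_1\in K_2$ with $\beta_eD_0=E_e$.
Put $\ell=|t^2|_X+\max_e|t^R\beta_et^{-R}|_X$ and, for $n\geqslant\ell$, let
 $$
A=\{gt^{-2}\ :\ g\in\ball_X(n-\ell),\ h(g)\leqslant0\}.
 $$
Balls are closed under inversion, so
$|A|\geqslant|\ball_X(n-\ell)|/2\geqslant|\ball_X(n)|/(2|\ball_X(\ell)|)$.

We define two maps $\Phi_0,\Phi_1\colon A\to\ball_X(n)$. Given $g\in A$, fix a geodesic
word for it and cut this word at a time of largest height $M$, obtaining $g=g_1g_2$. Put
$\rho=M+R$. By~\eqref{eq:reach}, there are $k_1,k_2\in K$ with
 $$
g_1=t^\rho k_1t^{-R},\qquad g_2=t^Rk_2t^{h(g)-\rho},\qquad g=t^\rho k_1k_2t^{h(g)-\rho}.
 $$
The isometry $k_1$ preserves $D_1$ and $D_2$, so it permutes $E_0$ and $E_1$. Given
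$e\in\{0,1\}$, choose $\beta\in\{\beta_0,\beta_1\}$ with $k_1\beta D_0=E_e$, and set
 $$
\Phi_e(g)=g_1(t^R\beta t^{-R})g_2=t^\rho k_1\beta k_2t^{h(g)-\rho}\in\ball_X(n).
 $$
Note that $\Phi_e(g)\zero\in t^\rho E_e\subseteq D_{\rho+2}\setminus D_{\rho+1}$.

We claim that the fibres of $\Phi_e$ have at most $2m^2$ elements, where $m=[K:PZ]$. The
element $\Phi_e(g)$ determines $h(g)$, and by the last remark it determines $\rho$. So it
determines $k_1\beta k_2$. Write $k_1=p_1z_1c_1$ and $k_2=c_2p_2z_2$, with $p_i\in P$,
$z_i\in Z$, and $c_1$, $c_2$ in fixed right and left transversals of $PZ$ in $K$. There
are $2m^2$ possible triples $(c_1,\beta,c_2)$. For each of them, $\gamma=c_1\beta c_2$
moves $D_0$ off itself, and
 $$
k_1\beta k_2=p_1\cdot\gamma p_2\gamma^{-1}\cdot z_1z_2\cdot\gamma.
 $$
By (A5) we recover $p_1$, $p_2$ and $z_1z_2$, hence $k_1k_2$, and hence $g$. This proves
the claim.

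It remains to see that $w(x,y)=1$ for all $x\in\Phi_0(A)$ and $y\in\Phi_1(A)$. Let
$\rho_x$ and $\rho_y$ be the corresponding values of $\rho$. We have $h(x)\leqslant-2$ and
$\kappa(x)\in K_{\rho_x+2}$, so $\delta(x\zero,\xi_x)\leqslant\rho_x$ by
Lemma~\ref{lem:fix}. Thus $\xi_x\in t^{\rho_x}E_0$ and, in the same way,
$\xi_y\in t^{\rho_y}E_1$. Put $\rho^*=\max\{\rho_x,\rho_y\}+2$. Then $\delta(\xi_x,\xi_y)$
equals $\rho^*$ if $\rho_x\neq\rho_y$, and $\rho^*-1$ otherwise. In both cases
Proposition~\ref{prop:crit} applies, with $\rho^*$ in place of $\rho$. We conclude that
 $$
\ds_n(G,w,X)\geqslant\big(4m^2|\ball_X(\ell)|\big)^{-2}
 $$
for all $n\geqslant\ell$.
\end{proof}

\section{Grigorchuk's group and the proof of Theorem~\ref{thm:main}}\label{4}

Consider the automorphisms of the rooted binary tree, acting on $\{0,1\}^{\N}$. We write
$g=(g_0,g_1)$ if $g(i\omega)=i\,g_i(\omega)$ for $i=0,1$. More generally, the
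\emph{section} of $g$ at a finite word $v$ is the automorphism $g_v$ given by
$g(v\omega)=g(v)g_v(\omega)$. The first Grigorchuk group $\cG$ is generated by the
involution $a$ that changes the first digit, together with
 $$
b=(c,a),\qquad c=(d,a),\qquad d=(b,1).
 $$
(We have exchanged the usual roles of $0$ and $1$.) We use the following standard facts,
see~\cite[Chapter~VIII]{dlH}. The group $\cG$ is transitive on each level of the tree. The
subgroup $\langle a,d\rangle$ is dihedral of order $8$. All sections of an element of
$\cG$ lie in $\cG$, and those at sufficiently long words lie in $\{1,a,b,c,d\}$. Moreover,
$\cG$ is lawless, see Ab\'ert~\cite{Ab}.

\begin{thm}[Lysenok, \cite{Ly}; Grigorchuk, \cite{Gr}]\label{thm:grig}
The substitution $a\mapsto aca$, $b\mapsto d$, $c\mapsto b$, $d\mapsto c$ defines an
injective endomorphism $\sigma$ of $\cG$. The ascending HNN extension
 $$
\Gamma=\langle\,\cG,t\mid t^{-1}gt=\sigma(g)\text{ for all }g\in\cG\,\rangle
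 $$
is finitely presented and amenable.
\end{thm}

Checking on the generators, we see that $\sigma(g)=(g,\theta(g))$ for a homomorphism
$\theta\colon\cG\to\langle a,d\rangle$. This gives a known action of $\Gamma$ on $\Omega$,
see Grigorchuk--Savchuk~\cite{GS}, which we now recall. Identify each $D_j$ with
$\{0,1\}^{\N}$ by $\xi\mapsto\xi_j\xi_{j-1}\xi_{j-2}\cdots$. For $j\geqslant0$, let
$g\in\cG$ act on $D_j$ as $\sigma^j(g)$. These actions are compatible, because
\begin{equation}\label{eq:sigma}
\sigma^{j+1}(g)=(\sigma^j(g),\theta\sigma^j(g)).
\end{equation}
So $\cG$ acts on $\Omega$ by isometries. Letting $t$ act as the shift, the relations
$t^{-1}gt=\sigma(g)$ hold, and we get an action of $\Gamma$.

\begin{lemma}\label{lem:gamma}
This action is faithful, and it makes $\Gamma$ strongly admissible.
\end{lemma}

\begin{proof}
Let $h(t)=1$, $h(\cG)=0$ and $K=\cG$. Conditions (A1), (A2) and (A3) are clear. An element
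acting trivially has height zero, so it lies in some $K_j$. Since $K_j$ acts faithfully on
$D_j$, the action is faithful.

Let $P$ be the subgroup of those $g\in\cG$ that fix every point outside $D_0$.
By~\eqref{eq:sigma}, $P=\bigcap_{j\geqslant0}\ker(\theta\sigma^j)$. There are only
finitely many homomorphisms $\cG\to\langle a,d\rangle$, and their target has exponent $4$.
So $P$ has finite index in $\cG$ and contains all fourth powers. If
$gD_0\cap D_0=\emptyset$, then $P$ and $gPg^{-1}$ have disjoint supports, so they generate
their direct product. This gives (A4), and (A5) with $Z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:gamma} with Propositions~\ref{prop:walk} and~\ref{prop:ball}.
\end{proof}

\section{Finitely presented groups and the proof of Theorem~\ref{thm:embed}}\label{5}

Let $H$ be a finitely presented group, and let $O=\Gamma\zero\subseteq\Omega$. Let $Z$ be
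a copy of $\Z[1/2]$, with $z\in Z$ corresponding to $1$. Let $g\in\Gamma$ act on $Z$ as
multiplication by $2^{-h(g)}$, so that $t^{-1}zt=z^2$ in $Q=Z\rtimes\Gamma$. The group $Q$
acts on $O$ through $\Gamma$, and we define
 $$
G=H\wr_OQ=Z\rtimes(H\wr_O\Gamma).
 $$
This group contains $H$ and $\Gamma$, so it is lawless, and it is amenable if $H$ is. The
role of $Z$ is to force most elements of a suitable ball to have large height in absolute
value. For finite presentability we use the following criterion.

\begin{prop}[Cornulier, \cite{C}]\label{prop:corn}
Let $H$ and $Q$ be finitely presented groups. Suppose that $Q$ acts on a set $O$ with
finitely generated stabilizers, and with finitely many orbits on $O\times O$. Then
$H\wr_OQ$ is finitely presented.
\end{prop}

\begin{lemma}\label{lem:fp}
The group $G$ is finitely presented and strongly admissible.
\end{lemma}

\begin{proof}
To a finite presentation of $\Gamma$, add a generator $z$, the relation $t^{-1}zt=z^2$,
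and relations saying that $z$ commutes with $a,b,c,d$. In the resulting group,
$z_j=t^jzt^{-j}$ commutes with $t^j\cG t^{-j}$, and $z_{j-1}=z_j^2$. Both
$\langle z_j\rangle$ and $t^j\cG t^{-j}$ increase with $j$, so every $z_j$ commutes with
$\cG$. Hence the $z_j$ generate a normal subgroup, which is a quotient of $\Z[1/2]$, and
the natural map onto $Q$ is an isomorphism. So $Q$ is finitely presented.

Let $\Gamma_0$ be the stabilizer of $\zero$ in $\Gamma$, and let $Y\leqslant\Gamma_0$
consist of the elements of $\cG$ of the form $(1,k)$. For $k\in\ker\theta$ we have
$a\sigma(k)a=(1,k)$. So $Y_1=\{k:(1,k)\in Y\}$ has finite index in $\cG$, and
$Y\cong Y_1$ is finitely generated. We claim that $\Gamma_0=\langle t,b,c,d,Y\rangle$.
Multiplying and conjugating by powers of $t$, it is enough to consider
$g\in\cG\cap\Gamma_0$. Then $g=(g_0,g_1)$ with $g_0\in\cG\cap\Gamma_0$, and
$g\in\sigma(g_0)Y=t^{-1}g_0tY$. So we may replace $g$ by $g_0$. After finitely many such
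steps we reach an element of $\{1,b,c,d\}$, which proves the claim. The stabilizer of
$\zero$ in $Q$ is $\langle z,\Gamma_0\rangle$, so it is finitely generated too.

Any point of $O\setminus\{\zero\}$ is moved by a power of $t$ into $D_0\setminus D_{-1}$,
where it has the form $1\omega$. Such a point is the image of $\zero$ under an element of
$t^j\cG t^{-j}$, for some $j\geqslant0$. Since $\cG$ is closed under taking sections,
$\omega$ lies in the $\cG$-orbit of $000\cdots$, and this orbit splits into finitely many
$Y_1$-orbits. So $\Gamma_0$ has finitely many orbits on $O$, and $Q$ has finitely many
orbits on $O\times O$. By Proposition~\ref{prop:corn}, $G$ is finitely presented.

Finally, let $G$ act on $\Omega$ through $\Gamma$, with the induced height. Let $P_\Gamma$
be the subgroup from the proof of Lemma~\ref{lem:gamma}, and put
 $$
K=Z\times\big(H^{(O\cap D_0)}\rtimes\cG\big),\qquad P=H^{(O\cap D_0)}\rtimes P_\Gamma.
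 $$
Conditions (A1)--(A3) follow from those for $\Gamma$. We have
$K/P\cong Z\times\cG/P_\Gamma$, and $Z$ is a central direct factor of $N$. If
$gD_0\cap D_0=\emptyset$, then $P$ and $gPg^{-1}$ are subgroups of $H\wr_O\Gamma$ with
disjoint supports, so they generate their direct product. This gives (A4) and (A5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Properties (i) and (ii) follow from Lemma~\ref{lem:fp} and Propositions~\ref{prop:walk}
and~\ref{prop:ball}. Let us prove~(iii).

Let $X_0$ be a finite symmetric generating set containing $1$ and the given finite subset.
Let $R$ be a bound for $X_0$ with $|h(s)|\leqslant R$ for all $s\in X_0$. Put $m=|X_0|+2$,
and choose $L>R$ so that
 $$
\e=m2^{R-L}\leqslant2^{-20}.
 $$
Call the elements $z^ia^et^{-L}$, with $0\leqslant i<2^L$ and $e\in\{0,1\}$,
\emph{forward letters}, and call their inverses \emph{backward letters}. Let $X$ consist
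of these letters and those of $X_0$. Then $R$ is also a bound for $X$. The \emph{skeleton}
of a word over $X$ is obtained by forgetting the exponents $i$ in its forward and backward
letters. The skeleton determines the heights of the word and its action on $\Omega$.

We first record an observation. Call a position $l$ of a skeleton \emph{free} if it
carries a forward letter and $h_{l'}\leqslant h_l$ for all $l'\geqslant l$. Take two
skeletons that differ only in the exponents $e$ at some free positions, the first of which
is $l$, and let $g$, $g'$ be represented by words with these skeletons.
By~\eqref{eq:reach}, in both words the part after position $l$ maps $\zero$ into $D_R$.
Also $t^{-L}D_R\subseteq D_{-1}$, and $a$ maps $D_{-1}$ onto $D_0\setminus D_{-1}$. Hence
\begin{equation}\label{eq:free}
\delta(g\zero,g'\zero)=h_{l-1}.
\end{equation}

Let $\zeta(g)\in\Z[1/2]$ be the coordinate of $g$ in $Z$, so that
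$\zeta(s_1\cdots s_n)=\sum_l2^{-h_{l-1}}\zeta(s_l)$. For a product of $n$ forward letters,
the exponents $i$ are the digits of $\zeta$ in base $2^L$. All its positions are free, so
the exponents $e$ are determined as well, by~\eqref{eq:free}. Therefore
\begin{equation}\label{eq:lower}
|\ball_X(n)|\geqslant2^{(L+1)n}.
\end{equation}

Call a word of length $n$ \emph{descending} if it has at least as many forward letters as
backward ones. For every $g\in\ball_X(n)$, one of $g^{\pm1}$ is represented by such a
word. Fix a descending skeleton with exactly $k$ letters that are not forward. Its heights
lie in an interval $[M-W,M]$ with $W\leqslant L(n-k)+Rk$. For some integer $C_0$ depending
only on $X$, all the words with this skeleton have $\zeta\in2^{-M-C_0}\Z$ and
$|\zeta|\leqslant n2^{W-M+C_0}$. So they represent at most $Cn2^W$ elements, where $C$
depends only on $X$. By~\eqref{eq:lower}, this is a proportion at most
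\begin{equation}\label{eq:skel}
Cn\,2^{-n}\,2^{(R-L)k}
\end{equation}
of the ball. There are at most $\binom nkm^k2^{n}$ such skeletons. Hence the descending
words with $k>n/10$ represent a proportion at most
 $$
Cn\sum_{k>n/10}\binom nk\e^k\leqslant Cn2^{-n}
 $$
of the ball.

Call a word of length $n$ \emph{typical} if $k\leqslant n/10$. A typical word has largest
height at most $Ln/10$, and last height at most $-4Ln/5$. We claim that it has at least
$n/5-1$ free positions $l\leqslant n/2$. Indeed, if $h_{l'}>h_l$ for some $l'>l$, then
more than half of the letters at the positions in $(l,l']$ are not forward. Choose such
pairs $(l,l')$ greedily from left to right, each new $l$ being the least possible one that
is at least the previous $l'$. The intervals $(l,l']$ are disjoint, so their total length
is at most $2k$, and the intervals $[l,l')$ contain every position followed by a greater
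height. Thus at most $3k$ positions are not free, and the claim follows.

Fix $\eta\in\Omega$. In a typical skeleton, let the exponents $e$ at the free positions
$l\leqslant n/2$ vary, and keep everything else fixed. At these positions
$h_{l-1}\geqslant-Ln/2$. So, by~\eqref{eq:free}, at most one of the resulting skeletons
satisfies $\delta(g\zero,\eta)<-Ln/2$. Using~\eqref{eq:skel}, the elements $g$ that
satisfy this inequality and are represented by a typical word form a proportion at most
 $$
Cn\,2^{1-n/5}\sum_k\binom nk\e^k=Cn\,2^{1-n/5}(1+\e)^n
 $$
of the ball. This is exponentially small, uniformly in $\eta$.

Now choose $x,y\in\ball_X(n)$ uniformly and independently, with $n\geqslant5$. Outside an
event of exponentially small probability, both have non-zero height, $\tilde x$ and
$\tilde y$ are represented by typical words, and
$\delta(\tilde x\zero,\xi_y)\geqslant-Ln/2$. Put $\rho=\lfloor Ln/10\rfloor+R$. Then
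$\kappa(\tilde x),\kappa(\tilde y)\in K_\rho$ and, by Lemma~\ref{lem:fix},
 $$
\delta(\tilde x\zero,\xi_x)\leqslant\rho-|h(x)|\leqslant R-7Ln/10<-Ln/2.
 $$
Hence $\delta(\xi_x,\xi_y)\geqslant-Ln/2>\rho-|h(x)|$, and Proposition~\ref{prop:crit}
gives $w(x,y)=1$.
\end{proof}

\section{Wreath products}\label{6}

Let $H\neq1$ be a finitely generated group, let $G=H\wr\langle t\rangle\cong H\wr\Z$, and
let $X$ be a finite generating set for $G$. De las Heras--Klopsch--Zozaya~\cite{HKZ}
proved that the degree of commutativity of $G$ is zero for every $X$. We need a finer
description of a typical element of $\ball_X(n)$, and we obtain it by adapting the
unfolding argument of Hammersley--Welsh~\cite{HW}.

As before, write $g=\kappa(g)t^{h(g)}$, where now $\kappa(g)\colon\Z\to H$ is finitely
supported. The \emph{support} of $g$ is that of $\kappa(g)$. Choose $R\geqslant1$ so that
every $s\in X^{\pm1}$ has its height and its support in $[-R,R]$. The \emph{range} of a
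word is the smallest interval containing its heights, and its \emph{width} is the length
of that interval. The element represented by a word is supported within distance $R$ of
the range. A word is a \emph{bridge} if its first and last heights are the two endpoints
of its range.

Fix a geodesic word for each $g\neq1$, and cut it into bridges as follows. First cut it at
a time of largest height. Then, moving away from this time in either direction, cut
alternately at the furthest time of smallest height and at the furthest time of largest
height of what remains. In each direction the widths do not increase, and they decrease
strictly from the second bridge on. We get $g=g_1\cdots g_k$, with a unimodal sequence of
widths $W_1,\ldots,W_k$ in which no value occurs more than four times. The ranges of two
consecutive bridges overlap in an interval of length $\min\{W_i,W_{i+1}\}$. Put
 $$
W(g)=\max_iW_i,\qquad S(g)=\sum_{i<k}\min\{W_i,W_{i+1}\}=\sum_iW_i-W(g).
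 $$
Then $W(g)$ is the width of the whole word, and
\begin{equation}\label{eq:S}
|h(g)|\geqslant W(g)-S(g),\qquad k=O\big(\sqrt{S(g)}+1\big).
\end{equation}
We also put $W(1)=S(1)=0$.

\begin{lemma}\label{lem:straight}
With this notation,
\begin{enumerate}
\item[(i)] the proportion of elements $g\in\ball_X(n)$ with $S(g)>S_0$ tends to zero as
$S_0\to\infty$, uniformly in $n$;
\item[(ii)] for each $W_0$, the proportion of elements $g\in\ball_X(n)$ with
$W(g)\leqslant W_0$ tends to zero as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=|\ball_X(1)|$, so that $|\ball_X(n+e)|\leqslant\lambda^e|\ball_X(n)|$. Fix
$1\neq f\in H$, and let $\ell$ be the largest length of the elements $t^eft^{-e}$ with
$|e|\leqslant2R$.

Consider a word and an integer $p$ in its range. At the last time when the height is
within $2R$ of $p$, insert the conjugate of $f^{\pm1}$ that acts at the site $p$. No later
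letter affects this site, so the insertion multiplies the value at $p$ by $f^{\pm1}$ on
the right, and changes nothing else. Using the first such time instead, we multiply on the
left. Each insertion costs at most $\ell$ letters, and they can be made simultaneously.

(i) Let $S\geqslant1$, and let $N_S$ be the number of $g\in\ball_X(n)$ with $S(g)=S$. Put
$\e=\lambda^{-2\ell}/2$ and $j=\lfloor\e S\rfloor$. For each such $g$, there are at least
$S$ pairs $(i,p)$ in which $p$ is an integer in the common range of the $i$-th and
$(i+1)$-st bridges. Choose $j$ of these pairs. Let $f_i$ be the element of the base group
with value $f$ at the sites $p-h(g_1\cdots g_i)$, for the chosen pairs $(i,p)$, and
trivial elsewhere. Put $f_0=f_k=1$, and
 $$
g_i'=f_{i-1}^{-1}g_if_i.
 $$
Then $g=g_1'\cdots g_k'$, so the tuple $(g_i')$ determines $g$. It therefore determines
the $g_i$, the $f_i$, and the chosen pairs. By the previous paragraph, the lengths of the
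$g_i'$ add up to at most $n+2\ell j$.

Let $g_i''$ be $g_i'$ or its inverse, chosen to have height $W_i\geqslant0$. Its support
lies in $[-R,W_i+R]$. Hence, in the product
 $$
g_1''t^{2R+1}g_2''t^{2R+1}\cdots g_k''\in\ball_X\big(n+2\ell j+k|t^{2R+1}|_X\big),
 $$
the factors occupy disjoint sets of sites. We can recover the tuple $(g_i')$ from this
product once we know $k$, which factors were inverted, the position of a largest width,
and the other widths. Indeed, the largest width is then determined by the height of the
product. The other widths are at most $S$. So, by~\eqref{eq:S}, there is a constant $C$
depending only on $X$ such that
 $$
N_S\binom Sj\leqslant(S+2)^{C\sqrt S}\,\lambda^{2\ell j}\,|\ball_X(n)|.
 $$
Since $\binom Sj\geqslant\e^{-j}$, we obtain
$N_S/|\ball_X(n)|\leqslant(S+2)^{C\sqrt S}\,2^{-\lfloor\e S\rfloor}$. The right-hand side
is summable over $S$ and does not depend on $n$.

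(ii) Put $e=4(W_0+R)$. Given $g\in\ball_X(n)$ with $W(g)\leqslant W_0$, cut its geodesic
word at any place, obtaining $g=g_1g_2$, and choose an integer $j$ with
$0\leqslant j\leqslant(n-|g|_X)/|t|_X$. This gives at least $n/(2|t|_X)$ different triples
$(g_1,j,g_2)$. The element $g_1t^{e+j}g_2$ lies in $\ball_X(n+e|t|_X)$, and in it the
factors $g_1$ and $g_2$ occupy disjoint sets of sites. So this element, together with
$h(g_1),h(g_2)\in[-W_0,W_0]$, determines the triple. Hence the proportion of such $g$ is
$O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
(i) We may assume that $H\neq1$, since $w$ is a law in abelian groups. Suppose that
$S(g)\leqslant S_0$ and $W(g)>2S_0+2R$. By~\eqref{eq:S}, $|h(g)|\geqslant W(g)/2+R$. So
$h(g)\neq0$, and $g$ is supported in $[-2|h(g)|,2|h(g)|]$. By Lemma~\ref{lem:straight},
the proportion of elements of $\ball_X(n)$ with these last two properties tends to one.

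Let $x$ and $y$ be two such elements, and choose $p\in\{x,y\}$ with $r=|h(p)|$ as large as
possible. The commutators $[x,y]$ and $[x,y^{-1}]$ lie in the base group and are supported
in $[-4r,4r]$, so the same holds for $u=u(x,y)$. The support of $p^9up^{-9}$ is that of
$u$ translated by $\pm9r$. The two supports are disjoint, so $w'_p(x,y)=1$, and hence
$w(x,y)=1$.

(ii) Identify $\Omega$ with the field of $2$-adic numbers by
$\xi\mapsto\sum_i\xi_i2^{-i}$. Then $D_0$ is the ring of $2$-adic integers, and the shift
is multiplication by $1/2$. Together with the translation by $1$, the shift generates
$\BS(1,2)$. Let $H\wr_{\Z[1/2]}\BS(1,2)$ act on $\Omega$ through this quotient. Take
$P=H^{(\Z)}$ and $K=P\rtimes\Z$, where $\Z$ is the group of integer translations. Since
$\Z[1/2]\cap D_0=\Z$ and $K/P$ is abelian, conditions (A1)--(A4) hold. The result follows
from Proposition~\ref{prop:walk}.
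\end{proof}

\end{document}
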